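\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FQ}{\mathbb{F}_q}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Lonely runners and blocking sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the function field version of the lonely runner problem, the speeds are
non-zero polynomials over $\FQ$. Chow and Rimani\'c proved that any set of at
most $q^2+0.4877q-C$ speeds has loneliness at least $q^{-2}$, and conjectured
that $q^2+q$ speeds may be allowed. We give a short, self-contained proof of
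their theorem, which reaches the conjectured sharp bound for every $q$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{lonely runner conjecture} of Wills \cite{Wi67} and Cusick \cite{Cu73}
states that, given $m$ positive integers $d_1,\ldots,d_m$, there is a real
number $t$ for which each $td_i$ is at distance at least $1/(m+1)$ from the
integers. One pictures $m+1$ runners on a circular track, one of whom stands
still and waits to be left alone. Barajas and Serra \cite{BS08} treated seven
runners, and computer-assisted proofs have since been given for eight
\cite{Ro25} and for as many as fifteen \cite{Al26}. The survey \cite{PS24}
describes the history of the problem and its variants. Our subject is the
variant over function fields, due to Chow and Rimani\'c \cite{CR19}.

\subsection{Function fields}

Fix a prime power $q$. Speeds are now non-zero elements of $\FQ[T]$, and times
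are elements of
\[
\TT=\Bigl\{\sum_{j\ge1}x_jT^{-j}\colon x_j\in\FQ\Bigr\}\subset\FQ((T^{-1})).
\]
For a Laurent series $\beta\in\FQ((T^{-1}))$ put $|\beta|=q^{-j}$, where $j$ is
the least positive integer such that $T^{-j}$ has a non-zero coefficient in
$\beta$, and put $|\beta|=0$ if $\beta$ is a polynomial. The \emph{loneliness}
of a finite non-empty set $\cF$ of speeds is
\[
\delta(\cF)=\sup_{\alpha\in\TT}\min_{f\in\cF}|\alpha f|.
\]

\begin{conj}[\cite{CR19}]\label{conj}
If $|\cF|\le q^k+q^{k-1}+\cdots+q$, then $\delta(\cF)\ge q^{-k}$.
\end{conj}

Chow and Rimani\'c gave short arguments for the case $|\cF|\le q^k$, which
settles $k=1$, and for speeds of small degree. Their main theorem, which
occupies most of their paper, concerns $k=2$ and speeds of arbitrary degree.

\begin{thm}[{\cite[Theorem 1.7]{CR19}}]\label{CR}
There is an absolute constant $C$ such that $\delta(\cF)\ge q^{-2}$ whenever
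$|\cF|\le q^2+0.4877q-C$.
\end{thm}

In an appendix they reached $q^2+q$ under two further hypotheses: that $q\ge8$,
and that certain subspaces attached to the speeds include a sunflower of
codimension $4$ with at least $q+2$ petals.\footnote{We also recall a 2026
preprint of X.~Hu, which raises $0.4877$ to about $0.58$ for large $q$ by a
second moment argument, and gives a counterexample to Conjecture~\ref{conj} with
$q=2$ and $k=3$. We have not been able to confirm this reference, and we use
nothing from it.}

\subsection{Principal findings}

We prove Theorem \ref{CR} in the following stronger form, which is the case
$k=2$ of Conjecture \ref{conj}. To our knowledge this case was open.

\begin{thm}[The whole way]\label{main}
Let $q$ be any prime power, and let $\cF\subseteq\FQ[T]\setminus\{0\}$ satisfy
$1\le|\cF|\le q^2+q$. Then $\delta(\cF)\ge q^{-2}$.
\end{thm}

In particular, Theorem \ref{CR} holds with $C=0$. As observed in \cite{CR19},
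one cannot go further: the $q^2+q+1$ monic polynomials of degree at most $2$
have loneliness less than $q^{-2}$. Indeed, for fixed $\alpha$ the inequality
$|\alpha f|<q^{-2}$ imposes only two linear conditions on the three coefficients
of $f$.

\subsection{Methods}

The proof in \cite{CR19} attaches to each speed the subspace of times that it
rules out, and estimates the size of the union of these subspaces. This requires
a classification of the sunflowers among them, separate arguments for large and
small sunflowers, an inclusion--exclusion in three phases, and a numerical
optimisation.

We need none of these steps, because we count polynomials instead of times. Each
speed $f$ gives a projective line $\langle f,Tf\rangle$. In a counterexample to
Theorem \ref{main}, the union of these lines would meet every subspace of
codimension $3$. The union has so few points that it could do this only by
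containing a three-dimensional projective space, and irreducible cubics prevent
that.

The first of these observations is the case $k=2$ of \cite[Lemma 3.3]{CR19}.
There it is used only for speeds of small degree, and is applied to the
multiples of an irreducible polynomial; here we apply it to all subspaces at
once. The second belongs to the theory of blocking sets, begun in this
generality by Bose and Burton \cite{BB66}, and is a weak form of a theorem of
Beutelspacher \cite{Be80}. We prove the weak form by a brief averaging argument.
Thus no result from these papers is assumed, and the only tools are linear
algebra and counting.

\subsection{Organisation}

In \S\ref{blocking} we pass to blocking sets, and deduce Theorem \ref{main} from
two propositions. These are proved in \S\ref{small} and \S\ref{cubics}.

\section{A blocking problem}\label{blocking}

Let $V$ be a finite-dimensional vector space over $\FQ$. A \emph{point} is a
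one-dimensional subspace of $V$. We identify a subspace with the set of points
that it contains, so cardinalities always count points, while $\dim$ always
denotes vector space dimension. A \emph{$t$-flat} is a subspace of dimension
$t+1$. It has
\[
\theta_t=1+q+\cdots+q^t
\]
points, with $\theta_{-1}=0$. A \emph{line} is a $1$-flat, and a
\emph{hyperplane} is a subspace of codimension $1$.

\begin{definition}
A set $B$ of points is \emph{$t$-blocking} in $V$ if every subspace of $V$ of
codimension at most $t$ contains a point of $B$.
\end{definition}

Let $\cF$ be as in Theorem \ref{main}. Multiplying a speed by a non-zero
constant does not change $\delta(\cF)$, so we take all speeds to be monic. Let
$V_\cF$ be the space of polynomials of degree at most $N$, where $N\ge3$ exceeds
the degree of every speed. In this space consider the lines
\[
L_f=\langle f,Tf\rangle\qquad(f\in\cF),
\]
and their union $B_\cF=\bigcup_{f\in\cF}L_f$.

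\begin{lem}[Blocking version]\label{blockingversion}
If $|\cF|\le q^2+q$ and $\delta(\cF)<q^{-2}$, then $B_\cF$ is $3$-blocking in
$V_\cF$.
\end{lem}

\begin{proof}
Suppose not. Then there is a linear map $\varphi\colon V_\cF\to\FQ^3$ whose
kernel contains no point of $B_\cF$, so that each $\varphi(L_f)$ is
two-dimensional. As $\FQ^3$ has $q^2+q+1$ two-dimensional subspaces, one of them
differs from every $\varphi(L_f)$. Write it as the kernel of a linear functional
$\psi$. Then $\lambda=\psi\circ\varphi$ vanishes identically on no $L_f$. Put
\[
\alpha=\sum_{i=0}^{N}\lambda(T^i)\,T^{-i-1}\in\TT.
\]
For $f\in\cF$, the coefficients of $T^{-1}$ and $T^{-2}$ in $\alpha f$ are
$\lambda(f)$ and $\lambda(Tf)$, which are not both zero. Hence
$|\alpha f|\ge q^{-2}$ for all $f\in\cF$, a contradiction.
\end{proof}

We combine this with two facts, of which only the second involves polynomials.

\begin{prop}[Small blocking sets contain flats]\label{flat}
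Let $t\ge0$, and let $B$ be $t$-blocking in $V$. If $|B|<\theta_t+q^{t-1}$, then
$B$ contains a $t$-flat.
\end{prop}

\begin{prop}[Too few lines to fill a $3$-flat]\label{noflat}
If $|\cF|\le q^2+q$, then $B_\cF$ contains no $3$-flat.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{flat} and
\ref{noflat}]
Each line has $q+1$ points, so
\[
|B_\cF|\le(q+1)(q^2+q)=\theta_3+q^2-1.
\]
If $\delta(\cF)<q^{-2}$, then $B_\cF$ is $3$-blocking by Lemma
\ref{blockingversion}, and so contains a $3$-flat by Proposition \ref{flat}.
This contradicts Proposition \ref{noflat}.
\end{proof}

\section{Small blocking sets}\label{small}

Our aim here is Proposition \ref{flat}. To recognise a flat inside $B$, we use
the standard projection argument for the Bose--Burton bound $|B|\ge\theta_t$.

\begin{lem}[The cost of a missing point]\label{missing}
Let $B$ be $t$-blocking in $V$, and let $U$ be a $t$-flat that is not contained
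in $B$. Then $|B\setminus U|\ge q^t$.
\end{lem}

\begin{proof}
Take a point of $U\setminus B$, and extend it to a subspace $X$ that is maximal
subject to containing no point of $B$. Since $B$ is $t$-blocking, we have
$\dim(V/X)\ge t+1$, so $V/X$ has at least $\theta_t$ points. By the maximality
of $X$, each of these is the image of a point of $B$. Since $U$ and $X$ share a
point, the image of $U$ has at most $\theta_{t-1}$ points. Therefore
$|B\setminus U|\ge\theta_t-\theta_{t-1}=q^t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
We induct on $t$. A $0$-blocking set contains a point, so let $t\ge1$.

Given $a\in B$, choose a linear functional uniformly at random among those
taking the value $1$ at a fixed vector spanning $a$. Every other point lies in
its kernel with probability $1/q$. Hence there is a hyperplane $H_a$, not
containing $a$, such that
\begin{equation}\label{light}
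|B\cap H_a|\le\frac{|B|-1}{q}<\theta_{t-1}+q^{t-2}.
\end{equation}
The set $B\cap H_a$ is $(t-1)$-blocking in $H_a$, so by induction it contains a
$(t-1)$-flat $A_a$.

Now fix $a\in B$ and $b\in A_a$. As $b\notin H_b$, the intersection
$E=A_a\cap H_b$ is a $(t-2)$-flat. We claim that $E\subseteq A_b$. For $t=1$
this is clear, since $E$ has no points. For $t\ge2$, the flat $E$ would
otherwise have at least $q^{t-2}$ points outside $A_b$, giving
\[
|B\cap H_b|\ge|A_b\cup E|\ge\theta_{t-1}+q^{t-2},
\]
contrary to \eqref{light} for the point $b$.

Thus $A_a\cap A_b=E$, and so $A_a$ and $A_b$ span a $t$-flat $U$. This flat
contains at least $|A_a\cup A_b|=\theta_{t-1}+q^{t-1}$ points of $B$, which
leaves fewer than $q^t$ outside it. By Lemma \ref{missing}, we have
$U\subseteq B$.
\end{proof}

\begin{remark}
Beutelspacher \cite{Be80} obtains the same conclusion under the weaker
hypothesis $|B|<\theta_t+q^{t-1}\sqrt q$. We have no need of the factor
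$\sqrt q$.
\end{remark}

\section{Irreducible cubics}\label{cubics}

It remains to show that $B_\cF$ contains no $3$-flat. We first check that such a
flat must have the shape \eqref{shape} below, a shape which also arises from the
sunflowers of type I in \cite{CR19}. We then exhibit too many points for the
lines to reach.

\begin{proof}[Proof of Proposition \ref{noflat}]
Suppose that $S\subseteq B_\cF$ is a $3$-flat. Call a speed $f$ \emph{inner} if
$L_f\subseteq S$, and \emph{outer} otherwise. The line of an outer speed has at
most one point in $S$. If there are $n$ inner speeds, then
\[
q^3+q^2+q+1=|S|\le n(q+1)+(|\cF|-n)\le nq+q^2+q.
\]
Hence $n\ge q^2+1$, and there are at most $q-1$ outer speeds.

For $j\ge0$ consider the vector space
\[
S_j=\{g\in\FQ[T]\colon g,Tg,\ldots,T^jg\in S\},
\]
so that $S_0=S$ has dimension $4$. The inner speeds are distinct monic
polynomials in $S_1$, and there are more than $q+1$ of them, so $\dim S_1\ge3$.
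Now $S_{j+1}$ is the kernel of the linear map
\[
S_j\to S/S_1,\qquad g\mapsto T^jg+S_1,
\]
whose target has dimension at most $1$. It follows that $\dim S_j\ge4-j$, so
$S_3$ contains a non-zero polynomial $P$. Then $P,TP,T^2P,T^3P$ is a basis of
$S$, that is,
\begin{equation}\label{shape}
S=\{PG\colon \deg G\le3\}.
\end{equation}

An inner speed therefore has the form $PQ$ with $\deg Q\le2$, and the
polynomials on its line are $PQ(uT+v)$ with $u,v\in\FQ$. None of these equals
$PG$ for an irreducible cubic $G$. So each monic irreducible cubic $G$ gives a
point $\langle PG\rangle$ of $S$ that requires an outer speed of its own. These
cubics are the minimal polynomials of the elements of
$\mathbb{F}_{q^3}\setminus\FQ$, so their number is $(q^3-q)/3\ge q$. As there
are at most $q-1$ outer speeds, we have a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}, and hence of Theorem \ref{CR}.

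\begin{remark}
The argument is particular to $k=2$. In general, the union of about $q^k$ spaces
$\langle f,Tf,\ldots,T^{k-1}f\rangle$ may have about $q^{2k-1}$ points, whereas
Proposition \ref{flat} applies to $(k+1)$-blocking sets with about $q^{k+1}$
points. The two exponents agree exactly when $k=2$.
\end{remark}

\end{document}
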